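\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}\newcommand{\cJ}{\mathcal J}
\newcommand{\sA}{\mathsf A}\newcommand{\sg}{\mathsf g}
\newcommand{\sx}{\mathsf x}\newcommand{\sy}{\mathsf y}
\newcommand{\sD}{\mathsf D}\newcommand{\sM}{\mathsf M}
\newcommand{\fm}{\mathfrak m}\newcommand{\eps}{\varepsilon}
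\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{[\![#1]\!]}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pv}{p.v.}\DeclareMathOperator{\av}{av}

\title{Pressure of a dilute spin-polarized Fermi gas:\\ All temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the pressure of a dilute spin-polarized Fermi gas with a repulsive interaction of finite range $R$, in every dimension $d$ and at every temperature. The correction to the free pressure is an integral of the two-body spectral shift function against two Fermi--Dirac distributions, up to a relative error of the optimal order $R^d\rho$. The estimate is two-sided, allows hard cores and non-radial interactions, and is uniform from the ground state to the classical gas. We also identify the next term. In particular, the lower bound of Lauritsen and Seiringer (arXiv:2307.01113) is an asymptotic equality, uniformly in the temperature and also for $d=1$, and we find the sharp size of its error term.
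\end{abstract}

\section{Introduction}

The equation of state of a dilute quantum gas is usually studied in one of two regimes. At small fugacity the activity expansion converges \cite{Gin}, and its second coefficient is given in terms of phase shifts by the formula of Beth and Uhlenbeck \cite{BU}. In the degenerate regime one expands in the scattering length. For fermions with spin the leading correction was established in \cite{LSS,Sei}, and the Huang--Yang term more recently in \cite{GHNS,CWZ}.

For spin-polarized fermions the degenerate regime is governed by the $p$-wave scattering length $a$. The ground state energy is treated in \cite{ARS,LSa,LSb}. At positive temperature Lauritsen and Seiringer \cite{LS} proved, for $d\le3$, a bound that can be written as
\begin{equation}\label{eq:LS}
\psi\ge\psi_0-\tfrac12c_da^d\rho_0\psi_0\,[1+\delta_d].
\end{equation}
Here $\psi$ is the pressure, and $\psi_0,\rho_0$ are the pressure and density of the free gas. The bound is uniform in fugacities $z\ge z_0>0$, and up to logarithms $\delta_d$ is at most of order $(a^3\rho_0)^{1/39}$, $(a^2\rho_0)^{1/5}$, $(a\rho_0)^{1/7}$ for $d=3,2,1$. In \cite{LSc} the same authors obtained the reverse inequality for $d=3,2$ and $z$ in compact subsets of $(0,\infty)$, with any exponents below $1/16$ and $1/8$ for integrable potentials. They left open both the uniformity in the temperature and the case $d=1$.

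In this paper we remove every restriction on the temperature. The scattering length then no longer describes the interaction, since the thermal wavelength can be of the order of the range or much shorter. We show that
\[
\psi=\psi_0-\psi_1\,[1+O(R^d\rho_0)]\qquad\text{uniformly in }0<T<\infty,
\]
where $\psi_1$ is the Beth--Uhlenbeck integral with the Boltzmann weights replaced by Fermi--Dirac distributions. Formal extensions of the Beth--Uhlenbeck formula to degenerate gases are known in physics, see \cite{GL,GLMM}. We are not aware of an earlier rigorous result connecting the two regimes.

\subsection{Precise statement}

Throughout, $d\ge1$, and $v:\R^d\to[0,\infty]$ is measurable, even, and zero for $|x|>R$. Let $\cF$ be the spinless fermionic Fock space over a torus of side $L$. Let $\cH$, $\cV$ and $\cN$ act on its $N$-particle sector as $\sum_j-\Delta_j$, $\sum_{i<j}v(x_i-x_j)$ and $N$. Objects involving an unbounded $v$ are defined as monotone limits of those for $\min\{v,M\}$. The pressure is
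\[
\psi(\beta,\mu)=\lim_{L\to\infty}\frac1{\beta L^d}\log\Tr_\cF e^{-\beta(\cH+\cV-\mu\cN)}.
\]
With $z=e^{\beta\mu}$ and $\int_k=(2\pi)^{-d}\int dk$, the free gas has
\[
n(k)=\frac{1}{1+z^{-1}e^{\beta k^2}},\qquad \rho_0=\int_kn(k),\qquad\psi_0=\frac2d\int_kk^2n(k).
\]
Its typical wavelength is $\ell=\max\{\beta^{-1},\mu\}^{-1/2}$. Up to constants depending only on $d$,
\begin{equation}\label{eq:scales}
\rho_0\sim\min\{z,1\}\,\ell^{-d},\qquad\psi_0\sim\rho_0\ell^{-2}.
\end{equation}

\begin{defn}
Let $t=-2\Delta$ and $h=t+v$ act on the odd functions in $L^2(\R^d)$. The \emph{spectral shift function} $\xi$ is determined by
\[
\tr(e^{-st}-e^{-sh})=s\int_0^\infty e^{-sE}\xi(E)\,dE,\qquad s>0.
\]
It is non-negative and increasing in $v$, see \cite{Yaf}. The symmetric $d\times d$ matrix $\sA$ and the \emph{$p$-wave scattering length} $a$ are defined by
\[
k\cdot\sA k=\inf_{\varphi\text{ odd}}\int\big(2|\nabla\varphi|^2+v\,|k\cdot r+\varphi|^2\big)\,dr,\qquad\tr\sA=2c_da^d,\qquad c_d=d\,|\mathbb S^{d-1}|.
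\]
\end{defn}

One has $0\le\sA\le CR^d$, and $a>0$ unless $v=0$ almost everywhere. For radial $v$, the length $a$ is that of \cite{LS}. If moreover $d=3$, then $-\pi\xi(2k^2)$ is the sum over odd $l$ of $2l+1$ times the $l$-th phase shift.

Let $\nu(E)=\int_k\delta(2k^2-E)$ be the free density of states, and put
\begin{equation}\label{eq:psi1}
\psi_1=\int_{k_1,k_2}n(k_1)n(k_2)\,\frac{\xi(2k^2)}{\nu(2k^2)},\qquad k=\tfrac12(k_1-k_2).
\end{equation}

\begin{thm}\label{thm:main}
There are $c,C>0$, depending only on $d$, such that for all $\beta>0$ and $\mu\in\R$ with $R^d\rho_0\le c$,
\begin{equation}\label{eq:main}
|\psi-\psi_0+\psi_1|\le C(R^d\rho_0)^2\,\psi_0 .
\end{equation}
If $c$ and $C$ are allowed to depend on $v$ (but not on $\beta,\mu$), then also
\begin{equation}\label{eq:rel}
|\psi-\psi_0+\psi_1|\le CR^d\rho_0\,\psi_1 .
\end{equation}
\end{thm}

The term of order $(R^d\rho_0)^2\psi_0$ can be identified as well. With $q=k_3-\frac12(k_1+k_2)$ and $\Sigma_0(k_1)=2\int_{k_2}n(k_2)\,k\cdot\sA k$, let
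\begin{equation}\label{eq:psi2}
\psi_2=\frac\beta2\int_{k_1}n(1-n)\Sigma_0^2-\pv\int_{k_1,k_2,k_3}n(k_1)n(k_2)n(k_3)\frac{(q\cdot\sA k)^2}{q^2-k^2}.
\end{equation}
In Appendix \ref{sec:pv} we show that the principal value exists and that $|\psi_2|\le C(R^d\rho_0)^2\psi_0$. The remainder
\[
\cR=\psi-\psi_0+\psi_1-\psi_2
\]
is analytic at $z=0$ for fixed $\beta$. Its third Taylor coefficient $r_3(\beta)$ is determined by the three-body problem.

\begin{thm}\label{thm:next}
There are $c,C,\delta>0$, depending only on $d$, such that for $R^d\rho_0\le c$,
\begin{align}
|\cR|&\le C(R^d\rho_0)^2\,\psi_0\,\min\{1,R/\ell\}^\delta,\label{eq:next1}\\
|\cR-1_{\{z\le1\}}r_3(\beta)z^3|&\le C(R^d\rho_0)^{2+\delta/d}\,\psi_0.\label{eq:next2}
\end{align}
\end{thm}

To compare with \eqref{eq:LS}, let $\vartheta(x)=x$ for $d=1$, $\vartheta(x)=x^2|\log x|$ for $d=2$, and $\vartheta(x)=x^2$ for $d\ge3$. We show in Section \ref{sec:ssf} that for small $R/\ell$
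\begin{equation}\label{eq:psi1low}
|\psi_1-\tfrac12c_da^d\rho_0\psi_0|\le CR^d\rho_0\psi_0\,\vartheta(R/\ell).
\end{equation}
Since $R^d\rho_0\le C\vartheta(R/\ell)$, this and \eqref{eq:main} give the following.

\begin{cor}\label{cor}
If $a>0$ and $R/\ell$ is small enough, then
\[
\psi=\psi_0-\tfrac12c_da^d\rho_0\psi_0[1+\delta_d]
=\psi_0-2\pi c_d\frac{-\mathrm{Li}_{d/2+1}(-z)}{(-\mathrm{Li}_{d/2}(-z))^{1+2/d}}\,a^d\rho_0^{2+2/d}[1+\delta_d]
\]
with $|\delta_d|\le C(R/a)^d\vartheta(R/\ell)$. In particular, for small $a^d\rho_0$ and uniformly in $z\ge z_0$,
\[
|\delta_d|\le C(d,z_0,R/a)\begin{cases}(a^d\rho_0)^{2/d}&d\ge3,\\ a^2\rho_0|\log a^2\rho_0|&d=2,\\ a\rho_0&d=1.\end{cases}
\]
\end{cor}

\begin{remark}
The corollary answers both questions left open in \cite{LSc}. It needs neither radial symmetry nor the additional hypothesis made in \cite{LS} for $d=1$. We do keep the assumption of finite range. For $z\le1$ the condition $R\ll\ell$ reads $z\gg R^d\rho_0$, and it cannot be dropped. Indeed, as $\beta\to0$ one has $\psi_1\simeq\frac12\rho_0^2\int v$ for bounded $v$, and $\psi_1\simeq\frac12d^{-2}c_da^d\rho_0\psi_0$ for hard spheres.
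\end{remark}

\begin{remark}[Optimality]
For hard rods, $\psi(\mu)=\psi_0(\mu-a\psi(\mu))$ and $\psi_1=a\rho_0\psi_0$. Hence $\psi-\psi_0+\psi_1\simeq a^2(\rho_0^2\psi_0+\frac12\psi_0^2\partial_\mu\rho_0)$, which is also the value of \eqref{eq:psi2}. So the errors in Theorem \ref{thm:main} are attained at every temperature. In any dimension they are attained by hard spheres as $\beta\to0$, because the classical third Mayer coefficient is positive. The errors in Corollary \ref{cor} are attained by hard spheres too. For $d\ge2$ this is seen by expanding the $p$-wave phase shift in \eqref{eq:psi1}. We have not optimized $\delta$.
\end{remark}

\subsection{Strategy of proof}

We combine two estimates with overlapping ranges of validity.

\begin{prop}\label{prop:high}
Let $z_*=c(1+R/\sqrt\beta)^{-d}$, with $c=c(d)$ small enough.
\begin{enumerate}
\item[(a)] At fixed $\beta$, $\cR$ extends analytically to $|z|\le z_*$. There it satisfies $|\cR|\le C\beta^{-1-d/2}|z|$, and it vanishes at least to third order at $z=0$.
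\item[(b)] If $\beta\le\beta_0$ and $0<z\le z_*/2$, then \eqref{eq:rel} holds with $C=C(v,\beta_0)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:low}
There are $c_0,C,\delta>0$, depending only on $d$, such that $R\le c_0\ell$ implies
\[
|\cR|\le C\ell^{-d-2}(R/\ell)^{2d+2\delta}.
\]
\end{prop}

The second estimate lacks the factor $z^3$ needed at small fugacity. Analyticity restores it.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:next}]
Put $\kappa=R/\ell$. We may assume $\delta,c_0\le1$. Note that $\ell=\sqrt\beta$ whenever $z\le1$.

If $\kappa\ge c_0$, then $R^d\rho_0\le c$ forces $z\le z_*/2$ by \eqref{eq:scales}. Proposition \ref{prop:high}(a) and the Schwarz lemma give
\begin{equation}\label{eq:disc}
|\cR|\le C\ell^{-d-2}|z|^3\kappa^{2d}\min\{1,\kappa\}^\delta\qquad\text{for complex }|z|\le z_1,
\end{equation}
with $z_1=z_*$.

If $\kappa\le c_0$ and $z\le1$, then $z_*\sim1$. The function $\ell^{d+2}\cR$ is bounded by $C$ on the disc $|z|\le z_*$, and by $C\kappa^{2d+2\delta}$ on the slit $[0,z_*]$. The harmonic measure of the slit tends to $1$ at the origin. By the two-constants theorem, $\ell^{d+2}|\cR|\le C\kappa^{2d+\delta}$ on a disc of radius $z_1=z_1(d)>0$. The Schwarz lemma again gives \eqref{eq:disc}.

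By \eqref{eq:scales}, we obtain \eqref{eq:next1} from \eqref{eq:disc} if $z\le z_1$, and from Proposition \ref{prop:low} otherwise. This implies \eqref{eq:main}.

For $z>1$ we have $\kappa^d\sim R^d\rho_0$, so \eqref{eq:next2} is \eqref{eq:next1}. For $z\le1$, subtracting $r_3z^3$ improves \eqref{eq:next1} by a factor $Cz/z_1\le Cz(1+\kappa)^d$, by \eqref{eq:disc} and Cauchy's estimates. Since $z(1+\kappa)^d\min\{1,\kappa\}^\delta\le C(z\kappa^d)^{\delta/d}$, we get \eqref{eq:next2}.

Finally let $v\ne0$. If $\kappa\le c(v)$, then $\psi_1\ge\frac14c_da^d\rho_0\psi_0$ by \eqref{eq:psi1low}, and \eqref{eq:rel} follows from \eqref{eq:main}. Otherwise Proposition \ref{prop:high}(b) applies once $R^d\rho_0$ is small.
\end{proof}

The main work is Proposition \ref{prop:low}, whose proof has three steps. First we complete a square in the potential, as in \cite{FS,GHNS}, and conjugate with a unitary of the type used in \cite{FGHP,LSb,LSc}. This bounds $\cH+\cV$ from below by a Hamiltonian with a weak and smooth interaction. Second, we prove the converse bound by means of an isometry that moves badly placed particles into auxiliary Fock spaces. This replaces the Jastrow factor of \cite{LS}, and no normalization or entropy has to be computed. Third, we justify second order perturbation theory for the weak interaction uniformly in the temperature, using an approximate Wick rule for the interacting Gibbs state.

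\paragraph*{Structure of the paper:}
Section \ref{sec:high} proves Proposition \ref{prop:high}. Section \ref{sec:prelim} contains the two-body estimates. The first two steps above are carried out in Section \ref{sec:red}, and the third in Section \ref{sec:calc}. Appendix \ref{sec:pv} treats the principal value in \eqref{eq:psi2}.

\section{Small fugacity}\label{sec:high}

\begin{proof}[Proof of Proposition \ref{prop:high}]
We use Dirichlet boundary conditions, see Section \ref{sec:bc}. The Feynman--Kac formula writes the partition function as that of a gas of loops \cite{Gin}:
\[
Z=\sum_N\frac1{N!}\int\prod_{i}d\mathsf m(\gamma_i)\prod_{i<i'}\big(1-\zeta(\gamma_i,\gamma_{i'})\big).
\]
On loops of duration $j\beta$, the measure $\mathsf m$ is $(-1)^{j+1}j^{-1}z^j\,dx\,dW^{j\beta}_{xx}$ times a factor in $[0,1]$, where $W^{j\beta}_{xx}$ is the bridge measure of mass $(4\pi j\beta)^{-d/2}$. Moreover $0\le\zeta\le1$, and $\zeta=0$ for loops at distance more than $R$.

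We apply \cite[Theorem 1]{Uel}. It states that if $m\ge0$ satisfies $\int e^md|\mathsf m|<\infty$ and
\begin{equation}\label{eq:KP}
\int\zeta(\gamma,\gamma')e^{m(\gamma')}\,d|\mathsf m|(\gamma')\le m(\gamma)\qquad\text{for all }\gamma,
\end{equation}
then the cluster expansion of $\log Z$ converges absolutely, and the clusters containing a loop from a given set $S$ contribute at most $\int_Se^md|\mathsf m|$.

(a) Let $m(\gamma)$ be the number of balls of radius $\sqrt\beta$ needed to cover $\gamma$. Let $\tau$ be the exit time of Brownian motion from such a ball, and choose $C$ with $\mathbb Ee^{-C\tau/\beta}\le e^{-5}$. By the strong Markov property, $N$ successive exits occur within time $j\beta$ with probability at most $e^{Cj-5N}$. Each half of a bridge has density at most $2^{d/2}$ with respect to Brownian motion. Hence $\mathbb Ee^{2m}\le C^j$ for bridges.

The translates of $\gamma'$ that interact with $\gamma$ fill a volume at most $C(R+\sqrt\beta)^dm(\gamma)m(\gamma')$. So \eqref{eq:KP} holds for $|z|\le z_*$. Thus $\beta\psi$ is analytic there and bounded by $C\beta^{-d/2}|z|$, and
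\begin{equation}\label{eq:long}
\text{clusters containing a loop with $j\ge2$ contribute at most }C\beta^{-d/2}|z|^2\text{ to }\beta\psi.
\end{equation}
The Taylor series of $\beta(\psi_0-\psi)$ begins with
\[
z^2(2\pi\beta)^{-d/2}\tr(e^{-\beta t}-e^{-\beta h})=:\rho_1^2I,\qquad\rho_1=z(4\pi\beta)^{-d/2}.
\]
This is the value of $\beta\psi_1$ when $n(k)$ is replaced by $ze^{-\beta k^2}$. Since $\xi\ge0$, it follows that $\beta\psi_1=\rho_1^2I(1+O(|z|))$. The Feynman--Kac formula also gives
\begin{equation}\label{eq:FK}
\tr(e^{-st}-e^{-sh})\le C(1+R/\sqrt s)^d .
\end{equation}
Together with $|\psi_2|\le C|z|^3R^{2d}\beta^{-1-3d/2}$ from Appendix \ref{sec:pv}, this proves (a).

(b) Let $R=1$ and $v\neq0$, and let constants depend on $v,\beta_0$. We have $I\ge c\beta$. To see this, replace $v$ by $v'=\min\{v,1\}$. Then $I/\beta$ is positive and continuous, and tends to $\frac12\int v'$ as $\beta\to0$. It therefore suffices to show
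\begin{equation}\label{eq:b}
|\beta(\psi_0-\psi)-\rho_1^2I|\le C\rho_1^3(I+\beta).
\end{equation}
Consider the gas of loops with $j=1$ only, for which $\mathsf m\ge0$, with the pair weight $1-\zeta_s$, where $\zeta_s=(1-s)\zeta_0+s\zeta_1$. For $d\ge2$ take $\zeta_0=0$ and $\zeta_1=\zeta$. For $d=1$ let $\zeta_0$ be the indicator that the two paths meet, and $1-\zeta_1=(1-\zeta_0)(1-\zeta)$. Then
\[
-\partial_s\log Z_s=\frac12\iint(\zeta_1-\zeta_0)(\gamma,\gamma')\;\mathbb E_s\prod_i(1-\zeta_s(\gamma,\gamma_i))(1-\zeta_s(\gamma',\gamma_i))\,d\mathsf m(\gamma)d\mathsf m(\gamma').
\]
The intensity of this gas is at most $\mathsf m$. So the expectation lies between $1-C\rho_1(1+D)^d$ and $1$, where $D$ is the larger of the diameters of $\gamma,\gamma'$. By Gaussian tails, $\mathbb E[(1+D)^{2d};D>1]\le C\beta$ for two bridges. Hence
\[
\lim_{L\to\infty}L^{-d}\log(Z_0/Z_1)=\rho_1^2I'+O(\rho_1^3(I'+\beta)),\qquad \rho_1^2I'=\lim_{L\to\infty}\frac1{2L^d}\iint(\zeta_1-\zeta_0)\,d\mathsf m\,d\mathsf m .
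\]
For $d=1$, antisymmetry amounts to a Dirichlet condition at coinciding points. So $Z_0$ and $Z_1$ are the fermionic partition functions, $I'=I$, and \eqref{eq:b} follows. For $d\ge2$ it remains to add the clusters in \eqref{eq:long}. By Cauchy's estimates they contribute $\rho_1^2(I-I')+O(\rho_1^3\beta^{d/2})$, and $|I-I'|\le C\beta^{d/2}\le C\beta$. This gives \eqref{eq:b}.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Boundary conditions and unbounded potentials}\label{sec:bc}

Let $Z_L(\mu)$ be the Dirichlet partition function of a cube of side $L$. For $0<\varrho\le L/4$,
\[
(L+R)^{-d}\log Z_L(\mu)\le\beta\psi(\mu)\le(L-\varrho)^{-d}\log Z_L(\mu+C\varrho^{-2}).
\]
Here $\psi$ may be any limit point for periodic or Dirichlet conditions. The first bound comes from placing cubes at distance $R$. For the second, take a partition of unity $\sum\chi_j^2=1$ subordinate to cubes overlapping by $\varrho$. The isometry $f\mapsto(\chi_jf)_j$ lifts to Fock space, as in \cite{Lew}. By the IMS formula and $v\ge0$, it pulls the decoupled Hamiltonian back to at most $\cH+\cV+C\varrho^{-2}\cN$, and the min-max principle applies.

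So the pressure exists and is the same for both boundary conditions. Applying the second bound to $\min\{v,M\}$ and letting $M$, $L$ and $\varrho$ tend to infinity in this order, we see that its pressure converges to that of $v$. Also $\xi$ and $\sA$ converge monotonically. \emph{We may therefore assume that $v$ is bounded}, provided that no constant depends on $v$.

\begin{notation}
We choose units with $\ell=1$, so $R$ is small. We put
\[
\eps=R^d,\qquad\eta=R^{(d+1)/2},\qquad\theta=R^{\delta_1},\qquad\Lambda=R^{-\delta_0},
\]
with $0<\delta_0\ll\delta_1\ll1$ depending only on $d$. From now on $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le C\Lambda^CY$. The exponents in $\Lambda^C$ and $\theta^{-C}$ never depend on $\delta_0,\delta_1$. Note that $|\log R|\lesssim1$. Only a number of derivatives and moments depending on $d$ is ever used.

We fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. We write $\ex x=(1+x^2)^{1/2}$ for $x\in\R^d$, and $s_k(r)=\sin(k\cdot r)$.
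\end{notation}

Sections \ref{sec:two} and \ref{sec:ssf} are equally valid with $\Lambda=1$.

\subsection{The two-body problem}\label{sec:two}

Define the Fourier multipliers $\bar Q(q)=\chi(q/10\Lambda)$ and $Q=1-\bar Q$. For $k\in\mathbb C^d$ with $|k|\le5\Lambda$, let $E=2k\cdot k$ and
\begin{gather*}
G_E=Q(t-E)^{-1},\qquad g_E=v^{1/2}(1+v^{1/2}G_Ev^{1/2})^{-1}v^{1/2},\\
\sigma_k=g_Es_k,\qquad\varphi_k=-G_E\sigma_k,\qquad u_k=s_k+\varphi_k,\qquad g(q,k)=\int s_q\sigma_k .
\end{gather*}
This is a version of the reaction matrix of \cite{BG}. The inverse exists because $\re G_E\ge cQ/q^2\ge0$. All these objects are analytic in $k$, and
\begin{equation}\label{eq:scat}
\sigma_k=vu_k,\qquad(h-E)u_k=\bar Q\sigma_k .
\end{equation}
Let $\varphi_k^{\rm lin}$ be the linear term of the Taylor series of $\varphi_k$ at $k=0$. Put $\|\sigma\|_{-1}=\||\nabla|^{-1}\sigma\|_2$.

\begin{lemma}\label{lem:two}
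For fixed $m$ and $j$,
\begin{gather}
\|\sigma_k\|_{-1}+\|v^{1/2}u_k\|_2+\|\nabla\varphi_k\|_2\lesssim\eps^{1/2},\qquad|\partial_q^jg(q,k)|\lesssim\eps\ex q\quad(q\in\R^d),\label{eq:two1}\\
\|\ex r^m\varphi_k\|_2+\||r|\ex r^m\nabla\varphi_k\|_2+\|\nabla(\varphi_k-\varphi_k^{\rm lin})\|_2\lesssim\eta,\label{eq:two2}\\
|g(q,k)-q\cdot\sA k|\lesssim\eps\vartheta(R)\lesssim\eps R\qquad(q\in\mathbb C^d,\ |q|\le100\Lambda).\label{eq:two3}
\end{gather}
By Cauchy's estimates, the $k$-derivatives obey the same bounds for $|k|\le4\Lambda$.
\end{lemma}

\begin{proof}
Write $|f|_R=\|\nabla f\|_{L^2(|r|<2R)}$. If $f,\sigma$ are odd and $\sigma$ is supported in $|r|\le R$, then multiplying $f$ by $\chi(r/R)$ and using Poincar\'e's inequality gives
\begin{equation}\label{eq:dual}
|\ex{\sigma,f}|\le C|f|_R\|\sigma\|_{-1}.
\end{equation}
In particular $|\hat\sigma(q)|\le C\eps^{1/2}|q|\|\sigma\|_{-1}$. So the momenta $|q|\le20\Lambda$ carry at most a fraction $C(R\Lambda)^d$ of $\|\sigma\|_{-1}^2$, and $\re\ex{\sigma,G_E\sigma}\ge c\|\sigma\|_{-1}^2$. For $\sigma=g_Ef$ and $u=f-G_E\sigma$ we have $\ex{u,vu}+\ex{\sigma,G_E\sigma}=\ex{\sigma,f}$. Therefore
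\begin{equation}\label{eq:gbound}
\|g_Ef\|_{-1}+\|v^{1/2}u\|_2\le C|f|_R .
\end{equation}
The same holds for the operator $g^0$ defined with $t^{-1}$ in place of $G_E$.

Now let $\|\sigma\|_{-1}\lesssim\eps^{1/2}$ and $j\ne0$. Taking $f=s_q$ and $f=\partial^j_qs_q$ in \eqref{eq:dual}, we get $|\hat\sigma|\lesssim\eps|q|$ and $|\partial^j\hat\sigma|\lesssim\eps(1+R|q|)$. This completes \eqref{eq:two1}. For any $f$,
\[
|\ex{r^j\sigma,f}|\le CR^{|j|}(\|\nabla f\|_2+R^{-1}\|f\|_2)\|\sigma\|_{-1},
\]
so $\int_{|q|>1/R}q^{-2}|\partial^j\hat\sigma|^2\lesssim R^2\eps$. Splitting the integrals at $|q|=1/R$ gives
\begin{equation}\label{eq:gain}
\int_q\ex q^{-2}q^{-2}|\hat\sigma|^2+\int_q\ex q^{-2}|\partial^j\hat\sigma|^2\lesssim\eps^2\int_{|q|<1/R}\ex q^{-2}dq+R^2\eps\lesssim\eps\vartheta(R)\lesssim\eta^2 .
\end{equation}
Since $|\partial^iG_E(q)|\lesssim\ex q^{-2-|i|}$, this bounds the first two terms in \eqref{eq:two2}.

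Let $l_k=k\cdot r$. The minimizer in the definition of $\sA$ is $\varphi^0_k=-t^{-1}g^0l_k$, and $q\cdot\sA k=\int l_q\,g^0l_k$. We have
\[
|s_k-l_k|_R\lesssim R^2\eps^{1/2},\qquad g_E-g^0=-g_E(G_E-t^{-1})g^0,\qquad|G_E-t^{-1}|\lesssim q^{-2}\ex q^{-2}.
\]
With \eqref{eq:dual}--\eqref{eq:gain}, this gives \eqref{eq:two3}. It also gives, in turn, $\|\nabla(G_E-t^{-1})g^0l_k\|_2\lesssim\eta$, $\|\sigma_k-g^0l_k\|_{-1}\lesssim\eta$ and $\|\nabla(\varphi_k-\varphi_k^0)\|_2\lesssim\eta$. As $\varphi^0_k$ is linear in $k$, Cauchy's estimate lets us replace it by $\varphi^{\rm lin}_k$.
\end{proof}

\subsection{The spectral shift function}\label{sec:ssf}

Put $\Delta E=2q^2-2k^2$ and $D_\theta(x)=(1-\chi(x/\theta)^2)/x$. Let $F$ be smooth, possibly with values in a Banach space, and supported in $|q|\le20\Lambda$. Assume that $F(0)=0$ and that its derivatives are $O(\gamma)$. Then $E\mapsto\int_qF(q)\delta(2q^2-E)$ is $\frac12$-H\"older continuous on $\R$, with norm $O(\gamma)$. Hence
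\begin{equation}\label{eq:holder}
\pv\int_q\frac{F(q)}{\Delta E}=O(\gamma),\qquad\int_qF(q)D_\theta(\Delta E)=\pv\int_q\frac{F(q)}{\Delta E}+O(\gamma\theta^{1/2}).
\end{equation}

\begin{lemma}\label{lem:ssf}
Let $\av$ denote the average over the directions of $k$. For almost every $E=2k^2\le2\Lambda^2$,
\[
\frac{\xi(E)}{\nu(E)}=\av\Big[g(k,k)-\pv\int_q\bar Q(q)\frac{(q\cdot\sA k)^2}{\Delta E}\Big]+O(\eps^2R).
\]
\end{lemma}

\begin{proof}
Duhamel's formula gives the Birman--Solomyak formula \cite{BS}
\[
\xi(E)\,dE=\int_0^1\tr\big[v^{1/2}1_{dE}(t+sv)v^{1/2}\big]\,ds .
\]
Let $\sM=v^{1/2}(t-E-i0)^{-1}v^{1/2}$ and $\sM'=v^{1/2}G_Ev^{1/2}\ge0$. Then
\[
1+s\sM=(1+s\sM')^{1/2}(1+N_s)(1+s\sM')^{1/2},\qquad N_s=\int_q\frac{\bar Q(q)\,|\phi_q\rangle\langle\phi_q|}{2q^2-E-i0},
\]
with $\phi_q=(1+s\sM')^{-1/2}(sv)^{1/2}s_q$. By \eqref{eq:dual} and \eqref{eq:gbound} for the potential $sv$, the vector $\phi_q$ and its derivatives have norm $O(\eps^{1/2})$. So $N_s$ has trace norm $O(\eps)$ by \eqref{eq:holder}, and $1+s\sM$ is invertible. Stone's formula gives
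\[
\pi\xi(E)=\int_0^1\im\tr\big[\sM(1+s\sM)^{-1}-\sM'(1+s\sM')^{-1}\big]ds=\im\tr\log(1+N_1).
\]
For $s=1$ we have $\im N_1=\pi\nu(E)\av|\phi_k\rangle\langle\phi_k|$ and $\ex{\phi_q,\phi_k}=g(q,k)$. Expanding the logarithm,
\[
\pi\xi=\tr\im N_1-\tr(\re N_1\im N_1)+O(\nu\eps^3).
\]
In the second term we replace $|g(q,k)|^2$ by $(q\cdot\sA k)^2$, using \eqref{eq:two3} and \eqref{eq:holder}.
\end{proof}

We have $n(k)\le C\min\{z,1\}e^{-k^2}$. By \eqref{eq:FK} with $s=\frac12$, for any $p>0$,
\begin{equation}\label{eq:tail}
\text{the region $\max\{|k_1|,|k_2|\}\ge p$ contributes at most $C\min\{z,1\}^2e^{-p^2/2}$ to $\psi_1$.}
\end{equation}
Lemma \ref{lem:ssf} and \eqref{eq:two3} with $\Lambda=|k|=1$ give, after scaling,
\[
|\xi/\nu-k^2\tr\sA/d|\le CR^dk^2\vartheta(R|k|)\qquad\text{for }R|k|\le c.
\]
Integrating this, and using \eqref{eq:tail} with $p=c/R$, proves \eqref{eq:psi1low}.

\subsection{Soft operators}

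We return to the torus. The limit $L\to\infty$ is taken first, and terms that are $o(L^d)$ are omitted. Let $a_x=L^{-d/2}\sum_ke^{ikx}a_k$ be the annihilation field. The field with \emph{symbol} $F$ is $L^{-d/2}\sum_kF(k)e^{ikx}a_k$.

A \emph{smeared field} is a translate of such a field or of its adjoint, where $F$ is supported in $|k|\le100\Lambda$, and $F$ and its derivatives are $O(1)$. Smeared fields have norm $O(1)$. The anticommutator of two of them is a function of $x-x'$ with $L^1$ and $L^\infty$ norms $O(1)$, uniformly in the translations.

We write $M_x$ for a product of boundedly many smeared fields. A \emph{polynomial of size $\gamma$} is a superposition of number preserving operators $\int M_x\,dx$, with coefficients of total variation $O(\gamma)$. It has norm $O(\gamma L^d)$. The commutator of polynomials of sizes $\gamma$ and $\gamma'$ is a polynomial of size $\gamma\gamma'$. If $M_x$ has an odd number of factors and $\hat M_k=L^{-d/2}\int e^{-ikx}M_x\,dx$, then similarly
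\begin{equation}\label{eq:odd}
L^d\{\hat M_k^*,\hat M_k\}\text{ is a polynomial of size }1,\qquad\text{and so}\quad\|\hat M_k\|\lesssim1 .
\end{equation}
The same is true of superpositions of such $M_x$.

Let $\sx$ be an operator on odd functions of the relative coordinate, which may depend on the total momentum $P$. Its kernel is $\sx(q,k)=\ex{s_q,\sx s_k}$, and we put
\[
\dG(\sx)=\frac1{2L^d}\sum_{k_1+k_2=k_3+k_4}\sx(q,k)\,a_{k_3}^*a_{k_4}^*a_{k_2}a_{k_1},\qquad k=\frac{k_1-k_2}2,\quad q=\frac{k_3-k_4}2,\quad P=k_1+k_2 .
\]
We call $\sx$ \emph{soft of size $\gamma$} if its kernel is supported in $\max|k_i|\le50\Lambda$ and is $O(\gamma)$ together with its derivatives. Writing the kernel as a Fourier integral shows that $\dG(\sx)$ is then a polynomial of size $\gamma$.

Finally, $\cN_>$ and $\cH_>$ denote the parts of $\cN$ and $\cH$ with $|k|>\Lambda$, and $\cF_<\subset\cF$ is the Fock space of the modes $|k|\le100\Lambda$.

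\section{Reduction to a soft interaction}\label{sec:red}

\subsection{The unitary transformation}

Let $\chi_{12}=\chi(k_1/\Lambda)\chi(k_2/\Lambda)$. Define two-body operators by
\[
\omega s_k=\chi_{12}\varphi_k,\qquad K=\chi_{12}+\omega,\qquad\sg=vK .
\]
The kernel of $\sg$ is $\chi_{12}g(q,k)$, and that of $\omega$ is $-\chi_{12}Q(q)g(q,k)/\Delta E$. The operator $\omega$ takes two momenta below $2\Lambda$ to two momenta above $8\Lambda$. Thus $K\omega=0$, and $[\omega,t]=Q\sg$. Put
\[
\Omega=\dG(\omega),\qquad B=\Omega-\Omega^*,\qquad S=[\Omega,\cH]=\dG(Q\sg).
\]
These operators are bounded on each sector of fixed particle number. Let
\[
\cY=\dG(\sg+\sg^*-K^*vK)=[B,\cH]+\dG(\sy),\qquad\sy=\bar Q\sg+\sg^*\bar Q-K^*vK .
\]
For $\Psi\in\cF$ and a centre $X$, consider the odd $\cF$-valued functions
\begin{equation}\label{eq:phiU}
\phi_X(r)=a_{X-r/2}a_{X+r/2}\Psi,\qquad U_X(r)=\frac i{L^d}\sum_{k_1,k_2}\chi_{12}e^{iPX}u_k(r)\,a_{k_2}a_{k_1}\Psi .
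\end{equation}
Since $v\ge0$,
\begin{equation}\label{eq:square}
\ex{\cY}_\Psi=\frac12\int\big(2\re\ex{\phi_X,vU_X}-\ex{U_X,vU_X}\big)dX\le\frac12\int\ex{\phi_X,v\phi_X}\,dX=\ex\cV_\Psi .
\end{equation}

Let $\alpha_x$ and $b_x$ be the fields with symbols $\chi(k/\Lambda)$ and $\chi(k/2\Lambda)$, and let $c_x=a_x-b_x$. Then $[b_x,\Omega]=0=[c_x,\Omega^*]$. In position space, $\Omega=\frac12\iint c_x^*a_y^*\Phi(x,y)\,dx\,dy$, where
\[
\Phi(x,y)=\frac i{L^d}\sum_{k_1,k_2}\chi_{12}e^{iPx}\big[e^{-iPr/2}\varphi_k(r)\big]_{r=x-y}a_{k_2}a_{k_1}
\]
and the bracket is periodized in $r$. We multiply the bracket by $\chi(k_1/2\Lambda)\chi(k_2/2\Lambda)$ and write it as a Fourier integral in $(k_1,k_2)$. The weighted norms in Lemma \ref{lem:two} control both its derivatives and the periodization. We obtain
\begin{equation}\label{eq:rep}
\Phi(x,y)=\int_{\R^{2d}}f^\lambda(y-x)\,O^\lambda_x\,d\lambda,\qquad O_x^\lambda=\alpha_{x+\lambda_2}\alpha_{x+\lambda_1},\qquad\int\|f^\lambda\|_2\,d\lambda\lesssim\eta,
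\end{equation}
where $\hat f^\lambda$ is supported in $|p|\ge6\Lambda$. In the same way, $\nabla_x\Phi$ has such a representation with $\eps^{1/2}$ in place of $\eta$. Writing $\nabla\varphi_k^{\rm lin}=\sum_jk_jF_j$, we get from \eqref{eq:two2} that
\begin{equation}\label{eq:rep2}
\nabla_x\Phi(x,y)-\sum\nolimits_jF_j(x-y)\,\alpha_x\partial_j\alpha_x\quad\text{has a representation \eqref{eq:rep} with the bound }\eta .
\end{equation}

Suppressing the integrals over $\lambda$, we thus have $\Omega=\int A_x^*O_x\,dx$ with $A_x=\frac12a(f(\cdot-x))c_x$. Dividing the kernel of $S$ by $|k_3|$ and arguing in the same way, we get $S=\int\tilde A_x^*O_x\,dx$ with $\tilde A_x=a(\tilde f(\cdot-x))|\nabla|c_x$ and $\|\tilde f\|_2\lesssim\eps^{1/2}$. Both $A_x$ and $\tilde A_x$ commute with all $O_{x'}$ and $O^*_{x'}$, and
\begin{equation}\label{eq:AA}
\int A_x^*A_x\,dx\lesssim\eta^2\cN_>,\qquad\int\tilde A_x^*\tilde A_x\,dx\lesssim\eps\cH_> .
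\end{equation}

\begin{lemma}\label{lem:conj}
For $0\le s\le1$,
\begin{equation}\label{eq:gron}
e^{-sB}\cN_>e^{sB}\lesssim\cN_>+\eta^2L^d,\qquad e^{-sB}\cH_>e^{sB}\lesssim\cH_>+\eps L^d .
\end{equation}
With $\cE=\eps\cN_>+\eta^2\cH_>+\eps\eta^2L^d$ we have, in the sense of forms,
\[
e^{-B}(\cH+\cY)e^B=\cH+\cW+O(\cE),\qquad\cW=\dG(w),
\]
where $w=(\bar Q-\frac12\chi_{12})\sg+\frac12\sg^*\bar Q\omega+{\rm h.c.}$ is soft of size $\eps$.
\end{lemma}

\begin{proof}
The operators $\cN-\cN_>$ and $\cH-\cH_>$ commute with $A_x$, and their commutators with $O_x$ have norm $O(1)$. So by \eqref{eq:AA}, in any state,
\[
|\ex{[\cN_>,B]}|\lesssim\eta(\ex{\cN_>}L^d)^{1/2},\qquad|\ex{[\cH_>,B]}|\lesssim(\eps\ex{\cH_>}L^d)^{1/2}.
\]
Integrating the resulting inequalities for $\ex{\cN_>}^{1/2}$ and $\ex{\cH_>}^{1/2}$ gives \eqref{eq:gron}. In particular $e^{-sB}\cE e^{sB}\lesssim\cE$.

Let $\sx$ be self-adjoint and soft of size $\gamma\le\eps$, and let $X=\dG(\sx)$. Write
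\[
[\Omega,X]=\int\big(A_x^*[O_x,X]+[A_x^*,X]O_x\big)dx .
\]
The expectation of the first term is $O(\gamma\eta(\ex{\cN_>}L^d)^{1/2})$. In the second term, the double contractions give $-\dG(\sx\omega)$, and $\sx\omega$ is soft of size $\gamma\eps$ by \eqref{eq:two1}. A single contraction leaves one creation operator of high momentum and a smooth, compactly supported kernel of size $\gamma\eps$. It is therefore a superposition of operators $\int c_x^*M_x\,dx$, and its expectation is $O(\gamma\eps(\ex{\cN_>}L^d)^{1/2})$. Since $\eps\le\eta$, we conclude that $[B,X]=-\dG(\sx\omega+\omega^*\sx)+O(\cE)$. Using this twice, and $\eps^3\le\eps\eta^2$,
\begin{equation}\label{eq:softconj}
e^{-sB}Xe^{sB}=X+s\,\dG(\sx\omega+\omega^*\sx)+O(\cE).
\end{equation}

Next, $[\Omega,S]=0$, so $[B,[B,\cH]]=[\Omega,S^*]+{\rm h.c.}$, and
\[
[\Omega,S^*]=\iint\big(A_x^*[O_x,O_{x'}^*]\tilde A_{x'}-O_{x'}^*[\tilde A_{x'},A_x^*]O_x\big)dx\,dx' .
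\]
The first term is $O(\eps\cN_>+\eta^2\cH_>)$ by \eqref{eq:AA} and Cauchy--Schwarz. In the second, the double contractions give $-\dG(\sg^*Q\omega)$. The single contractions give a momentum conserving sum
\[
L^{-2d}\sum F(p;k_1,k_2,k_1',k_2')\,a_p^*a_{k_1'}^*a_{k_2'}^*a_{k_2}a_{k_1}a_{p'},\qquad|p|,|p'|\ge8\Lambda,
\]
where $F$ is a product of a kernel of $\omega$ and a kernel of $Q\sg$. By \eqref{eq:two1}, $F$ and its derivatives in the four low momenta are $O(\eps^2)$, uniformly in $p$. Fourier expansion in these momenta writes the sum as $\iint(F^\lambda(-i\nabla)c)^*_xM^\lambda_xc_x\,dx\,d\lambda$, with $\int\|F^\lambda\|_\infty d\lambda\lesssim\eps^2$. It is thus $O(\eps^2\cN_>)$, and
\[
[B,[B,\cH]]=-\dG(\sg^*Q\omega+{\rm h.c.})+O(\cE).
\]
By Lemma \ref{lem:two}, $\sy$ and $\sg^*Q\omega$ are soft of size $\eps$. We insert \eqref{eq:softconj} in the identity
\[
e^{-B}(\cH+\cY)e^B=\cH+e^{-B}\dG(\sy)e^B-\int_0^1s\,e^{-sB}[B,[B,\cH]]e^{sB}\,ds .
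\]
As $\omega^2=\sg\omega=0$, this gives the claim with $w=\sy+(\sy\omega+\frac12\sg^*Q\omega+{\rm h.c.})$. The stated form follows from $\sy\omega=\sg^*\bar Q\omega$ and $K^*vK=\frac12\sg^*(\chi_{12}+\omega)+{\rm h.c.}$
\end{proof}

For $|k_1|,|k_2|\le\Lambda$, the formula for $w$ and \eqref{eq:two3} give
\begin{equation}\label{eq:w}
w(q,k)=\bar Q(q)\,q\cdot\sA k+O(\eps R),\qquad w(k,k)=g(k,k)-\int_qQ\bar Q\,\frac{(q\cdot\sA k)^2}{\Delta E}+O(\eps^2R).
\end{equation}

\subsection{Removing badly placed particles}

We now prove a converse to \eqref{eq:square} with constants independent of $v$. We begin with a single pair.

Let $\sD=\{|r|<5R\}$ and $\chi_R=\chi(\cdot/2R)$. Write $t[\phi]=2\int_\sD|\nabla\phi|^2$, $v[\phi]=\int v|\phi|^2$ and $h[\phi]=t[\phi]+v[\phi]$. Let $h_\sD$ be the Dirichlet realization of $h$ on odd functions in $\sD$. For odd $\phi\in H^1(\sD)$ put
\[
\Theta\phi=1(h_\sD>R^{-5/2})\chi_R\phi,\qquad\phi'=\phi-\chi_R\Theta\phi,\qquad\phi''=(2-\chi_R^2)^{1/2}\Theta\phi .
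\]
Since $\ex{\phi,\chi_R\Theta\phi}=\|\Theta\phi\|^2$, the map $J:\phi\mapsto(\phi',\phi'')$ is an $L^2$ isometry. Both $\phi'-\phi$ and $\phi''$ lie in $H^1_0(\sD)$. Define
\[
\tilde v[\phi]=h[\phi']+t[\phi'']+2R^{-2}\|\phi''\|^2-t[\phi].
\]

\begin{lemma}\label{lem:pair}
For odd $U\in H^2(\sD)$, let $\mathsf r[U]=h[\Theta U]+R^2\|\Theta hU\|^2$. Then
\begin{equation}\label{eq:pair}
\tilde v[\phi]\le2\re\ex{\phi,vU}-v[U]+CR^{-1/2}t[\phi-U]+C\,\mathsf r[U].
\end{equation}
In particular $|\tilde v[\phi]|\le CR^{-1/2}t[\phi]$. Moreover $\mathsf r[u_k]\lesssim\eps^3$ for complex $|k|\le5\Lambda$.
\end{lemma}

\begin{proof}
Let $\mathsf e=R^{-1/2}t[\phi-U]+\mathsf r[U]$. By the spectral cut-off and Poincar\'e's inequality,
\[
h[(\chi_R-\Theta)(\phi-U)]\le R^{-5/2}\|\phi-U\|^2\le C\mathsf e .
\]
Hence $t[\Theta\phi]+R^{-2}\|\Theta\phi\|^2\le C\mathsf e$, which bounds the terms containing $\phi''$. On the support of $v$ we have $\phi'-U=(\chi_R-\Theta)(\phi-U)-\Theta U$, so $v[\phi'-U]\le C\mathsf e$. Expanding around $U$ and integrating by parts,
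\[
h[\phi']-t[\phi]\le2\re\ex{\phi,vU}-v[U]-2\re\ex{\chi_R\Theta\phi,hU}+C\mathsf e .
\]
The last scalar product equals $\ex{\Theta\phi,\Theta hU}$, whose modulus is at most $C\mathsf e$. This proves \eqref{eq:pair}. Taking $U=0$ and using $\tilde v\ge-t$ gives the second claim.

By \eqref{eq:two1}, $\|\bar Q\sigma_k\|_\infty\lesssim\eps$, so $\|\bar Q\sigma_k\|^2_{L^2(\sD)}\lesssim\eps^3$. As $h_\sD\ge cR^{-2}$, the function $u'=(h_\sD-E)^{-1}\bar Q\sigma_k$ satisfies $h[\Theta u']\le Ch[u']\lesssim R^2\eps^3$. By \eqref{eq:scat}, $u''=u_k-u'$ solves $(h-E)u''=0$ in $\sD$. Thus $(h_\sD-E)\chi_Ru''=[t,\chi_R]u''$ is supported in $2R\le|r|\le4R$, away from the support of $v$. Interior regularity gives $\|h_\sD^m\chi_Ru''\|\lesssim R^{-2m}$, and so $h[\Theta u'']\lesssim R^{m-5/2}$, for every fixed $m$. Finally $\Theta hu_k=E\,\Theta u_k+\Theta\bar Q\sigma_k$.
\end{proof}

Give the particles a colour in $\{0,1,2\}$, with basis vectors $e_0,e_1,e_2$. The Fock space becomes $\cF^{\otimes3}$. On it, let $\hat\cH$ be the kinetic energy, plus the interaction $v$ among the particles of colour $0$, plus $R^{-2}$ times the number of particles of colours $1$ and $2$. Its pressure is
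\begin{equation}\label{eq:hat}
\psi(\beta,\mu)+2\psi_0(\beta,\mu-R^{-2})=\psi+O(e^{-1/R^2}).
\end{equation}
For a unit vector $\Psi\in\cF$ define
\[
\cD_2(\Psi)=\iint\|\nabla_x(a_ya_x-\alpha_y\alpha_x-\Phi(x,y))\Psi\|^2,\qquad\cD_3(\Psi)=\iiint\|a_{y'}a_y\nabla a_x\Psi\|^2 .
\]
Here $x$ runs over the torus, and $y,y'$ run over the ball of radius $200R$ around $x$.

\begin{lemma}\label{lem:clean}
There is a number preserving isometry $\cJ:\cF\to\cF^{\otimes3}$ such that
\[
\ex{\hat\cH}_{\cJ\Psi}\le\ex{\cH+\cY}_\Psi+CR^{-1/2}(\cD_2(\Psi)+\cD_3(\Psi))+O(\eps^3L^d).
\]
\end{lemma}

\begin{proof}
\emph{Triples.} Let $d_i$ be the distance from $x_i$ to its second nearest neighbour, and let $\tau_i=\frac\pi2\chi(d_i/40R)$. The map
\[
\Psi\mapsto\Psi'=\Psi\bigotimes\nolimits_i(\cos\tau_i\,e_0+\sin\tau_i\,e_1)
\]
is isometric and preserves antisymmetry. With $\nabla$ the gradient in all coordinates,
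\[
|\nabla\Psi'|^2=|\nabla\Psi|^2+|\Psi|^2\sum\nolimits_i|\nabla\tau_i|^2 .
\]
So the additional kinetic energy and the energy $R^{-2}$ of the particles of colour $1$ sum to at most
\begin{equation}\label{eq:ims}
CR^{-2}\int\#\{i:d_i\le80R\}\,|\Psi|^2 .
\end{equation}

\emph{Pairs.} Call a pair \emph{close} if its distance is less than $5R$ and neither member has colour $1$. Where $\Psi'\ne0$, the members of a close pair are farther than $40R$ from all other particles. Hence varying the relative coordinates of the close pairs in $\sD$, with their centres fixed, does not change the set of close pairs. The set where $\Psi'\ne0$ is thus covered by disjoint fibres $\sD^m$, where $m$ is the number of close pairs.

On each fibre we apply $J^{\otimes m}$, giving a pair the colours $(0,0)$ in the component $\phi'$ and $(2,2)$ in the component $\phi''$. This defines the isometry $\cJ$. Equivalently, $\cJ\Psi$ is the sum of $\prod(J-1)_{ij}\Psi'$ over all sets of disjoint pairs, where $J-1$ acts on the colours $(0,0)$ and is extended by zero. Since $J-1$ maps into $H_0^1(\sD)$, we see that $\cJ\Psi\in H^1$.

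Derivatives transversal to a fibre commute with $J^{\otimes m}$, and only close pairs interact. Therefore
\[
\ex{\hat\cH}_{\cJ\Psi}\le\ex\cH_\Psi+\eqref{eq:ims}+\sum_{i<j}\tilde v_{ij}[\Psi'],
\]
where $\tilde v_{ij}$ is the form $\tilde v$ in the variable $r_{ij}=x_i-x_j$, on the colours $(0,0)$, integrated over all other variables.

Fix the centre $X_{ij}$ and the other particles. If none of these lies within $100R$ of $X_{ij}$, then $\tau_i=\tau_j=0$, and no other $\tau_l$ depends on $r_{ij}\in\sD$. In this case $\Psi'$ and $\Psi$ give the same value of $\tilde v$. Otherwise we bound both values using $|\tilde v|\le CR^{-1/2}t$. Here $\sum_l|\nabla_{r_{ij}}\tau_l|^2$ is at most $CR^{-2}$ times the number of other particles within $100R$ of $X_{ij}$. So the cost of replacing $\Psi'$ by $\Psi$, together with \eqref{eq:ims}, is at most
\[
CR^{-1/2}\sum_{i,j,l\text{ distinct}}\int_{|r_{ij}|\le80R,\ |x_l-X_{ij}|\le120R}\big(|\nabla_{r_{ij}}\Psi|^2+R^{-2}|\Psi|^2\big)\le CR^{-1/2}\cD_3(\Psi).
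\]
The last step is Poincar\'e's inequality for odd functions of $r_{ij}$.

Finally, $\sum_{i<j}\tilde v_{ij}[\Psi]=\frac12\int\tilde v[\phi_X]\,dX$. We apply \eqref{eq:pair} with $U_X$ from \eqref{eq:phiU}. The first two terms give $\ex\cY_\Psi$, and the third gives at most $CR^{-1/2}\cD_2(\Psi)$. By Lemma \ref{lem:pair} and Cauchy's estimates, the $k$-derivatives of $u_k$ are $O(\eps^{3/2})$ in the seminorm $\mathsf r^{1/2}$. Fourier expansion in $(k_1,k_2)$, as in \eqref{eq:rep}, then gives $\mathsf r[U_X]\lesssim\eps^3$.
\end{proof}

\subsection{Error terms}

\begin{lemma}\label{lem:def}
Let $\Psi_0\in\cF_<$ be a unit vector, and let $\fm=\ex{\cN_>}_{\Psi_0}+\eta^2L^d$. Then
\[
\cD_2(e^B\Psi_0)+\cD_3(e^B\Psi_0)\lesssim\eps\,\fm .
\]
\end{lemma}

\begin{proof}
Let $\Psi_s=e^{sB}\Psi_0$. For operators $Y$ depending on $x$, and possibly on $y,y',s$, put $\nn Y=\sup_{0\le s\le1}\int\|Y\Psi_s\|^2$. The integral is over those variables that occur in $Y$, with the ranges as in $\cD_3$. Differentiating $e^{-sB}Y\Psi_s$ gives
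\begin{equation}\label{eq:duh}
\nn Y\le2\int\|Y|_{s=0}\Psi_0\|^2+2\nn{\partial_sY+[Y,B]}.
\end{equation}
On $\cF_<$ the operators $c$ and $\nabla c$ act as smeared fields. So in each use of \eqref{eq:duh} below, the first term is $O(\fm)$ times the volume of the $y,y'$ integrations. By \eqref{eq:gron} and $\eps=\eta^2/R$,
\[
\nn{c_x}+\nn{b_x-\alpha_x}+\nn{\nabla(b_x-\alpha_x)}\lesssim\fm,\qquad\nn{\nabla c_x}\lesssim\fm/R .
\]
The commutators we need are
\[
[c_x,B]=\Xi_x:=\int a_y^*\Phi(x,y)\,dy,\qquad[c_yc_x,B]=\Phi(x,y)-\Xi_xc_y+\Xi_yc_x .
\]
From \eqref{eq:rep}, \eqref{eq:rep2} and the Pauli principle $\alpha_x^2=0$, we get
\begin{equation}\label{eq:pauli}
\begin{aligned}
\|\Xi_x\|^2+\|\alpha_x\nabla\Xi_x\|^2+\int\big(\|\Phi\|^2+\|\alpha_x\nabla_x\Phi\|^2\big)dy&\lesssim\eta^2,\\
\|\nabla\Xi_x\|^2+\int\|\nabla_x\Phi\|^2dy&\lesssim\eps,
\end{aligned}
\end{equation}
where $y$ runs over the whole torus. If $M_x$ is $b_x$ or $O_x$, then $[M_x,B]=-\int[M_x,O_y^*]A_y\,dy$. Hence, for every vector $\Upsilon$,
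\begin{equation}\label{eq:lowcomm}
\|[M_x,B]\Upsilon\|^2\lesssim\eta^2\int m(x-y)\|c_y\Upsilon\|^2dy,\qquad\text{with }\|m\|_1+\|m\|_\infty\lesssim1 .
\end{equation}

\emph{Two fields.} By \eqref{eq:duh} and \eqref{eq:pauli},
\begin{equation}\label{eq:cc}
\nn{c_yc_x}\lesssim\fm,\qquad\nn{c_y\nabla c_x}\lesssim\fm/R .
\end{equation}
The same holds if $y$ is instead integrated against a weight $m(x-y)$ as in \eqref{eq:lowcomm}. Next,
\[
[b_x\nabla c_x,B]=\alpha_x\nabla\Xi_x-(\nabla\Xi_x)(b_x-\alpha_x)+[b_x,B]\nabla c_x .
\]
The three terms contribute $O(\eta^2L^d)$, $O(\eps\fm)$ and $O(\eta^2\fm/R)$. So $\nn{b_x\nabla c_x}\lesssim\fm$. Since $\|b_y-b_x\|\lesssim R$, it follows that $\nn{b_y\nabla c_x}\lesssim\eps\fm$.

For $Y=c_y\nabla c_x-s\nabla_x\Phi$ we have
\[
\partial_sY+[Y,B]=-(\nabla\Xi_x)c_y+\Xi_y\nabla c_x-s[\nabla_x\Phi,B].
\]
These terms contribute $O(\eps^2\fm)$, $O(\eps\eta^2\fm/R)$ and $O(\eps\eta^2\fm)$. So $\nn Y\lesssim\eps\fm$.

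The operator in $\cD_2$ is
\[
Y_2=(c_y\nabla c_x-\nabla_x\Phi)+b_y\nabla c_x+c_y\nabla b_x+(b_y\nabla b_x-\alpha_y\nabla\alpha_x).
\]
We have just bounded the first two terms. The last two consist of products of a smeared field with one of $c$, $b-\alpha$, $\nabla(b-\alpha)$. Hence $\cD_2\lesssim\eps\fm$.

\emph{Three fields.} Write $a_{y'}a_y=b_{y'}a_y-b_ya_{y'}-b_{y'}b_y+c_{y'}c_y$. For the first term, and by symmetry for the second, use
\[
b_{y'}a_y\nabla a_x=b_{y'}Y_2+b_{y'}\alpha_y\nabla\alpha_x+b_{y'}\nabla_x\Phi,\qquad b_{y'}=\alpha_x+(b_x-\alpha_x)+O(R).
\]
By $\|\alpha_x\alpha_y\|\lesssim R$ and \eqref{eq:pauli}, the contribution to $\cD_3$ is
\[
O\big(\eps\cD_2+\eps^2(\fm+R^2L^d)+\eps\eta^2L^d\big)=O(\eps\fm).
\]
Since $\|b_{y'}b_y\|\lesssim R$, the third term contributes $O(\eps^2R^2(L^d+\fm/R))=O(\eps\fm)$.

For the fourth term, $\nn{c_{y'}c_y\nabla b_x}\lesssim\eps\fm$ by \eqref{eq:cc}. To $c_{y'}c_y\nabla c_x$ we apply \eqref{eq:duh}. Up to signs and the exchange of $y$ and $y'$, its commutator with $B$ consists of
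\[
\nabla_x\Phi(x,y)\,c_{y'},\qquad\Phi(y,y')\nabla c_x,\qquad(\nabla\Xi_x)c_{y'}c_y,\qquad\Xi_{y'}c_y\nabla c_x .
\]
By \eqref{eq:pauli} and \eqref{eq:cc}, each of these contributes $O(\eps^2\fm)$.
\end{proof}

Let $\psi_w(\tau)$ denote the pressure of $\cH+\cW+\tau\cH_>$ on $\cF_<$. For small $\delta_0$, \eqref{eq:square} and Lemmas \ref{lem:conj}, \ref{lem:clean} and \ref{lem:def} give
\begin{align*}
e^{-B}(\cH+\cV)e^B&\ge\cH+\cW-R^{1/4}(\cH_>+\eps^2L^d)\qquad\text{on }\cF,\\
(\cJ e^B)^*\hat\cH\,\cJ e^B&\le\cH+\cW+R^{1/4}(\cH_>+\eps^2L^d)\qquad\text{on }\cF_< .
\end{align*}
In the first line the modes $|k|>100\Lambda$ decouple, and their pressure is $O(e^{-\Lambda^2})$. By the min-max principle and \eqref{eq:hat},
\begin{equation}\label{eq:sandwich}
\psi_w(R^{1/4})-CR^{1/4}\eps^2\le\psi\le\psi_w(-R^{1/4})+CR^{1/4}\eps^2 .
\end{equation}

\section{Calculation of the pressure}\label{sec:calc}

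In this section we work on the finite-dimensional space $\cF_<$.

\subsection{An approximate Wick rule}

Let $\ex\cdot$ be the Gibbs state of $H=\sum_ke_ka_k^*a_k+X$, where $X$ is a self-adjoint polynomial of size $\gamma$. Put $J_k=[a_k,X]$, so that $\|J_k\|\lesssim\gamma$ by \eqref{eq:odd}. Let $\mathsf f(e)=(1+e^{\beta e})^{-1}$ and $\|Y\|_*^2=\ex{\{Y^*,Y\}}$. The next lemma is a quantitative form of the equation of motion method \cite{Zub}.

\begin{lemma}\label{lem:kms}
For every operator $Y$,
\begin{equation}\label{eq:kms}
\big|\ex{a_k^*Y}-\mathsf f(e_k)\ex{\{a_k^*,Y\}}\big|\le\min\Big\{1,\frac{2\|J_k\|_*}{\max\{|e_k|,\beta^{-1}\}}\Big\}\|Y\|_* .
\end{equation}
If $e_k>0$, then also $\ex{a_k^*a_k}\le\mathsf f(e_k/2)+4\|J_k\|_*^2/e_k^2$.
\end{lemma}

\begin{proof}
The map $\mathcal LY=[Y,H]$ is self-adjoint for the scalar product $(Y',Y)=\ex{\{Y'^*,Y\}}$, and $\ex{Y'^*Y}=(Y',\mathsf f(\mathcal L)Y)$. Both facts are seen on the matrix units of an eigenbasis of $H$. We have $\|a_k\|_*=1$ and $(\mathcal L-e_k)a_k=J_k$. Now \eqref{eq:kms} follows from the spectral theorem and
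\[
|\mathsf f(e')-\mathsf f(e)|\le\min\big\{1,\,2|e'-e|/\max\{|e|,\beta^{-1}\}\big\}.
\]
The last claim is Chebyshev's inequality for the spectral measure of $a_k$.
\end{proof}

With $X=\cW$, the last claim shows that $|\partial_\tau\psi_w(\tau)|=L^{-d}\ex{\cH_>}\lesssim\eps^2$ for $|\tau|\le R^{1/4}$. So \eqref{eq:sandwich} becomes
\begin{equation}\label{eq:reduced}
\psi=\psi_w(0)+O(R^{1/4}\eps^2).
\end{equation}

From now on we take
\[
e_k=k^2+\Sigma(k)-\mu,\qquad\Sigma(k_1)=2\int_{k_2}w(k,k)\,n(k_2),\qquad n'(k)=\mathsf f(e_k).
\]
We write $\ex\cdot'$ for the quasi-free state with occupation numbers $n'$. The function $\Sigma$ and its derivatives are $O(\eps)$, and $\int|n'-n|\lesssim\eps$. Since $\ell=1$, either $\beta=1$ or $\mu=1$. In the second case, the radial derivative of $e_k$ is at least $1$ wherever $|e_k|\le\frac12$. In both cases,
\begin{equation}\label{eq:sum}
\sum_k\min\Big\{1,\frac{\gamma}{\max\{|e_k|,\beta^{-1}\}}\Big\}\lesssim\gamma|\log R|L^d\lesssim\gamma L^d\qquad\text{for }\gamma\ge\eps^2 .
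\end{equation}
It follows that, for $\gamma\ge\eps^2$ and every polynomial $Y$ of size $\gamma'$,
\begin{equation}\label{eq:wick}
\ex Y=\ex Y'+O(\gamma\gamma'L^d).
\end{equation}
Indeed, a normal ordered monomial has the form $\sum_kF(k)a_k^*\hat M_k$, with $F=O(1)$ and $\hat M_k$ as in \eqref{eq:odd}. By \eqref{eq:kms} and \eqref{eq:sum}, we may replace it by $\sum_kF(k)n'(k)\{a_k^*,\hat M_k\}$ at the cost $O(\gamma L^d)$. This is a polynomial of size $1$ and of lower degree. The replacement is exact in $\ex\cdot'$, so \eqref{eq:wick} follows by induction on the degree.

\subsection{Second order}

We first remove the non-resonant part of $\cW$. Let
\[
w_r=w\,\chi(\Delta E/\theta),\qquad\cW_r=\dG(w_r),\qquad B'=-\dG\big((w-w_r)/\Delta E\big).
\]
Both $\cW_r$ and $B'$ are polynomials of size $\eps\theta^{-C}$. Moreover $B'^*=-B'$ and $[B',\cH]=\cW-\cW_r$. Taylor's formula gives, in operator norm,
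\[
e^{-B'}(\cH+\cW)e^{B'}=\cH+\cW_r+X_2+O(\eps^3\theta^{-C}L^d),\qquad X_2=-\tfrac12[B',\cW+\cW_r].
\]
The polynomial $X_2$ has size $\eps^2\theta^{-C}$. We fix $\delta_1$ so small that $R\theta^{-C}\le\theta$ for all the exponents $C$ occurring in this section. Put
\[
X_1=\cW_r-\sum_k\Sigma(k)a_k^*a_k+X_2,
\]
so that $\cH-\mu\cN+\cW_r+X_2=\sum_k e_ka_k^*a_k+X_1$.

\begin{lemma}\label{lem:second}
In the Gibbs state with $X=sX_1$, $0\le s\le1$, we have $\ex{X_1}=\ex{X_1}'+O(\eps^2\theta^{1/4}L^d)$.
\end{lemma}

\begin{proof}
Define $\Sigma'$ like $\Sigma$, with $n'$ in place of $n$. Then $\Sigma'-\Sigma=O(\eps^2)$. The operator $Y=[a_{k_3},\cW_r]-\Sigma'(k_3)a_{k_3}$ is cubic and Wick ordered with respect to $\ex\cdot'$. Hence
\[
\ex{\{Y^*,Y\}}'\le C\int_{k_1,k_2}|w_r|^2\lesssim\eps^2\theta^{1/2}.
\]
Here we used that $\Delta E=2(k_1-k_3)\cdot(k_2-k_3)$, so that the support of $w_r$ in $(k_1,k_2)$ has measure $O(\theta^{1/2})$.

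By \eqref{eq:odd}, $\|[a_k,X_2]\|\lesssim\eps^2\theta^{-C}$, and $L^d\{[a_k,X_1]^*,[a_k,X_1]\}$ is a polynomial of size $\eps^2\theta^{-C}$. Thus \eqref{eq:wick} transfers the estimate to the interacting state:
\[
\|[a_k,X_1]\|_*^2\lesssim\eps^2\theta^{1/2}+\eps^3\theta^{-C}\lesssim\eps^2\theta^{1/2}.
\]
So $\|J_k\|_*\lesssim\eps\theta^{1/4}$ and $\|[a_k,\cW_r]\|_*\lesssim\eps$.

Now apply \eqref{eq:kms}, and \eqref{eq:sum} with $\gamma=\eps\theta^{1/4}$, to $\cW_r=\frac12\sum_ka_k^*[a_k,\cW_r]$ and to $a_k^*a_k$. This gives
\[
\ex{\cW_r}=\tfrac12\sum_k\Sigma'(k)\ex{a_k^*a_k}+O(\eps^2\theta^{1/4}L^d),\qquad\sum_k|\ex{a_k^*a_k}-n'(k)|\lesssim\eps\theta^{1/4}L^d .
\]
This handles the first two terms of $X_1$. For $X_2$ we use \eqref{eq:wick}.
\end{proof}

Integrating over $s$, we obtain
\[
\psi_w(0)=\frac1\beta\int_k\log(1+e^{-\beta e_k})-L^{-d}\ex{X_1}'+O(\eps^2\theta^{1/4}).
\]
Write $n_i=n(k_i)$ and $\mathsf E[n]=\int_{k_1,k_2}w(k,k)n_1n_2$. The first term equals
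\[
\psi_0-2\mathsf E[n]+\frac\beta2\int_kn(1-n)\Sigma^2+O(\eps^3).
\]
Indeed, the Taylor remainder is an average of multiples of $\int_k\mathsf f''(k^2-\mu+s\Sigma)\Sigma^3$. For $\beta=1$ this is clearly $O(\eps^3)$. For $\mu=1$, one radial integration by parts near $|k|=1$ gives the same bound, uniformly in $\beta$.

The first two terms of $X_1$ contribute
\[
\mathsf E[n']-\int_k\Sigma n'=-\mathsf E[n]+\mathsf E[n'-n]=-\mathsf E[n]+O(\eps^3)
\]
to $L^{-d}\ex{X_1}'$. In $\ex{X_2}'$ we may replace $n'$ by $n$, at the cost $O(\eps^3\theta^{-C}L^d)$. The kernel of $B'$ vanishes for $q=\pm k$, so only the pairings that join all four fields of $B'$ to $\cW+\cW_r$ contribute. They give
\[
-L^{-d}\ex{X_2}'=\int_{k_1,k_2,q}|w(q,k)|^2D_\theta(\Delta E)\,n_1n_2(1-n_3)(1-n_4)+O(\eps^2\theta).
\]
The term with $n_1n_2n_3n_4$ vanishes, because $D_\theta$ is odd. Altogether,
\begin{equation}\label{eq:second}
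\psi_w(0)=\psi_0-\mathsf E[n]+\frac\beta2\int_kn(1-n)\Sigma^2+\int_{k_1,k_2,q}|w|^2D_\theta(\Delta E)\,n_1n_2(1-2n_3)+O(\eps^2\theta^{1/4}).
\end{equation}

\subsection{Identification of the terms}

\begin{proof}[Proof of Proposition \ref{prop:low}]
In \eqref{eq:second}, and in $\psi_1$ by \eqref{eq:tail}, we may restrict each factor $n_i$ to $|k_i|\le\Lambda$, or undo this restriction, with an error smaller than any power of $R$. We insert \eqref{eq:w}. Since $|D_\theta|\le1/\theta$, this costs $O(\eps^2R/\theta)$.

By \eqref{eq:holder} and $Q\bar Q+\bar Q^2=\bar Q$, the terms with only the factor $n_1n_2$ combine to
\[
-\int_{k_1,k_2}n_1n_2\Big[g(k,k)-\pv\int_q\bar Q\,\frac{(q\cdot\sA k)^2}{\Delta E}\Big]+O(\eps^2\theta^{1/2}).
\]
The weight $n_1n_2$ is invariant under rotations, so we may average the bracket over the directions of $k$. By Lemma \ref{lem:ssf}, the result is $-\psi_1+O(\eps^2\theta^{1/2})$.

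For $|k_1|\le\Lambda$ we have $\Sigma=\Sigma_0+O(\eps R)$. As $\beta\int n(1-n)\le C$, this produces the first term of $\psi_2$. In the term with $n_3$ we have $\bar Q(q)=1$, and by Lemma \ref{lem:pv} it produces the second term of $\psi_2$, up to $O(\eps^2\theta^{1/4})$.

With \eqref{eq:reduced} we conclude that $|\cR|\le C\Lambda^C\eps^2\theta^{1/4}$. Choosing $\delta_0$ so small that $\Lambda^C\le\theta^{-1/8}$ proves the proposition, with $2\delta=\delta_1/8$.
\end{proof}

\appendix
\section{The principal value}\label{sec:pv}

\begin{lemma}\label{lem:pv}
Let $n:\R^d\to\mathbb C$ satisfy $\|\ex k^mn\|_\infty+\|\ex k^m\nabla n\|_1\le C_m$ for all $m$. Then
\[
I_\theta=\int_{k_1,k_2,k_3}n_1n_2n_3\,(q\cdot\sA k)^2D_\theta(\Delta E)
\]
has a limit $I_0$ as $\theta\to0$. Moreover $|I_0|\le C\|\sA\|^2$ and $|I_\theta-I_0|\le C\|\sA\|^2\theta^{1/4}$.
\end{lemma}

\begin{proof}
With $p=k_1-k_3$ and $p'=k_2-k_3$ we have $\Delta E=2p\cdot p'$ and $16(q\cdot\sA k)^2=(p\cdot\sA p-p'\cdot\sA p')^2$. By the symmetry between $p$ and $p'$, the last expression may be replaced by $2\,p\cdot\sA p\,(p\cdot\sA p-p'\cdot\sA p')$.

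Fix $p$, and integrate out the components of $k_2$ and $k_3$ orthogonal to $p$. We obtain a finite sum of terms
\[
\frac{p\cdot\sA p}{|p|}\iint F(s)\,G(s')\,D_{\theta/2|p|}(s-s')\,ds\,ds',
\]
with coefficients bounded by $C\|\sA\|\ex p^2$. Here $F$ is a marginal of a monomial times $n$, and $G$ is a marginal of a monomial times $n\,n(\cdot+p)$. Thus $\|F\|_{H^{1/4}}\le C\|F\|_{W^{1,1}}\le C$, and $\|G\|_2\le C_m\ex p^{-m}$ for all $m$.

The Fourier transforms $\hat D_\theta$ are uniformly bounded, and $|\hat D_\theta(\tau)-\hat D_0(\tau)|\le C\min\{1,\theta|\tau|\}$, where $D_0=\pv1/x$. By Plancherel's theorem, the double integral is at most $C_m\ex p^{-m}$, and it differs from its limit by at most $C_m\ex p^{-m}(\theta/|p|)^{1/4}$. Integration over $p$ finishes the proof.
\end{proof}

The principal value in \eqref{eq:psi2} is defined as $2I_0$. For $\ell=1$, the lemma applies to $n/\min\{|z|,1\}$ with uniform constants. This includes complex $|z|\le\frac12$ with $\beta=1$, where it shows that $\psi_2$ is analytic. Also $\beta\int|n(1-n)|\ex k^4dk\le C\min\{|z|,1\}$. After scaling,
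\[
|\psi_2|\le C\min\{|z|,1\}^3R^{2d}\ell^{-3d-2},
\]
which is the bound used in Sections 1 and \ref{sec:high}.

\end{document}
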